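# A short proof of the classification of positive solutions of $\partial_tu-\Delta u+u^q=0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the theorem of Gkikas and Véron that positive solutions of the heat equation with supercritical absorption are σ-moderate and are classified by their precise initial traces. The main step is a variational estimate for solutions with bounded data, proved with one explicit test function and Hardy's inequality. It gives σ-moderateness for every $q>1$ without capacities, fine topology, maximal solutions or Schrödinger operators. The classification then follows by the Hahn–Banach theorem.

## 1. Introduction

Let $q>1$ and $p=q/(q-1)$. A *solution* is a nonnegative classical solution of
$$\partial_tu-\Delta u+u^q=0\qquad\text{in }\mathbb R^N\times(0,\infty).$$
Let $P_t$ be the heat semigroup and $\Gamma_t$ its kernel. Put
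$$G[F](t)=\int_0^tP_{t-s}F(s)\,ds,\qquad Q_1=\mathbb R^N\times(0,1).$$
All measures are nonnegative. The solution with initial measure $\mu$, when it exists, is denoted $u_\mu$.

**Theorem 1.** *Let $q>1$. Every solution $u$ is σ-moderate: there are finite measures $\mu_1\le\mu_2\le\cdots$ such that $u_{\mu_n}\uparrow u$.*

To state the classification, let $q\ge1+2/N$ and $\beta=N(q-1)-2\ge0$. Let $X=W^{2/q,p}(\mathbb R^N)$, and let $\operatorname{cap}$ be the Bessel capacity $C_{2/q,p}$. Sets of capacity zero are *polar*, and measures that vanish on them are *diffuse*. A set $E$ is *thin* at $x$ if
$$\int_0^1\operatorname{cap}(E\cap B_r(x))^{q-1}\,r^{-\beta}\,\frac{dr}r<\infty .$$
A set is *finely open* if its complement is thin at each of its points. The letter $O$ always denotes a finely open set. We define measures on the σ-algebra generated by the Borel sets and the polar sets, which contains the finely open sets.

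As in [GV, §6.2], a measure $\nu$ is *perfect* if
$$\nu(O\setminus A)=\nu(O)\ \text{ for all $O$ and all polar }A,\qquad \nu(E)=\inf_{O\supset E}\nu(O)\ \text{ for all }E.$$

The precise trace of a solution $u$ is defined as follows [GV, §§1, 5, 6].

- The *regular set* $\mathcal R$ is the union of the bounded sets $O$ with $I(O):=\iint_{Q_1}u^q(P_t1_O)^{2p}<\infty$. The *singular set* is $\mathcal S=\mathbb R^N\setminus\mathcal R$.
- The *regular part* is the diffuse measure $\mu$ carried by $\mathcal R$ such that
$$\lim_{t\to0}\int u(t)\,\eta_+^{2p}\,dx=\int\eta_+^{2p}\,d\mu\tag{1}$$
for every bounded $\eta\in X$ whose fine support lies in such a set $O$.
- The *precise trace* is $\operatorname{tr}u\,(E)=\inf\{\mu(O):E\subset O\subset\mathcal R\}$. In particular it is $\infty$ when $E$ meets $\mathcal S$.

A solution *vanishes on $\mathcal R$* if its limit in (1) is zero for every bounded $\eta\in X$ with fine support in $\mathcal R$. The largest such solution is denoted $U_{\mathcal S}$. For infinite $\mu$, the solution $u_\mu$ is defined by increasing limits.

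**Theorem 2.** *Let $q\ge1+2/N$. The objects above are well defined for every solution $u$. The map $u\mapsto\operatorname{tr}u$ is a bijection from the solutions onto the perfect measures, and $u\le u'$ if and only if $\operatorname{tr}u\le\operatorname{tr}u'$. Moreover $u=u_\mu\oplus U_{\mathcal S}$, that is, $u$ is the largest solution below $u_\mu+U_{\mathcal S}$.*

### Previous work

Baras and Pierre [BP2] characterized the admissible finite initial measures. Marcus and Véron [MV2] classified the solutions for $q<1+2/N$.

For the elliptic equation $\Delta u=u^q$, Dynkin and Kuznetsov [DK] introduced σ-moderate solutions and the fine trace, and Marcus and Véron [MV3] introduced the precise trace. In the supercritical elliptic case, σ-moderateness was proved by Mselati [Ms] for $q=2$, by Dynkin [D] for $q\le2$, and by Marcus [M] in general.

For $q\ge1+2/N$, Theorems 1 and 2 are the main result of Gkikas and Véron [GV, Theorems A and C]. See also [V] for an account of the initial trace theory. Their proof, the only one I know, adapts [MV3, M] and has three ingredients:

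1. the Wiener-type capacitary estimates for maximal solutions from [MV4];
2. a calculus for localizing solutions to finely closed sets;
3. a representation theorem for $\partial_t-\Delta+V$ with $0\le V\le C/t$.

### What is new

The proof below uses none of these ingredients. They are replaced by Proposition 3, which I believe is new, and by the argument of Section 4.

The proof of Theorem 1 is in Sections 2–4. It needs only the comparison principle, interior regularity and Hardy's inequality. Theorem 2 is deduced in Sections 5–6, using also textbook facts on Besov spaces and capacities and the 1984 results of Baras and Pierre. Section 7 explains why the third ingredient is not reproved: it is false as stated.

Several ideas are borrowed. Powers of test functions are used as in [BP2, MV2, GV]. Inequality (7) is modelled on the Maz'ya–Hedberg approach to truncation [AH, Ch. 3]. The last step of Section 4 varies a convexity argument of [MV1]. The use of Hahn–Banach follows [FP, BP1].

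## 2. Consequences of the comparison principle

For bounded $f\ge0$, let $S_tf$ be the bounded solution with initial value $f$. The map $S_t$ is monotone and subadditive, and
$$S_tf=P_tf-G[(Sf)^q](t)\le P_tf .$$
The Keller–Osserman supersolutions are $((q-1)t)^{-1/(q-1)}$ and $C\big(R/(R^2-|y-x|^2)\big)^{2/(q-1)}$. Comparison with them and with their sum gives
$$u\le((q-1)t)^{-\frac1{q-1}},\qquad S_tf(x)\le\varepsilon_R:=CR^{-\frac2{q-1}}\quad\text{if }f=0\text{ on }B_R(x).\tag{2}$$
Hence $u(t)=S_{t-s}u(s)$, and solutions on a finite time interval extend uniquely to all times. By interior estimates, every sequence of solutions has a subsequence converging locally uniformly to a solution.

Let $v$ be a solution and $z\ge0$ a supersolution. Then $(v-z)_+$ is subcaloric and bounded away from $t=0$, so its $L^1$ norm is nonincreasing. Thus
$$\lim_{t\to0}\|(v-z)_+(t)\|_1=0\quad\Longrightarrow\quad v\le z.\tag{3}$$

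A solution $v$ has *finite mass* if $\sup_t\|v(t)\|_1<\infty$. In that case $v^q$ is integrable, because $\|v(t)\|_1+\int_s^t\!\int v^q=\|v(s)\|_1$. Letting the initial time tend to $0$ in Duhamel's formula gives a unique finite measure $\mu$ with
$$v=P_t\mu-G[v^q],\qquad \lim_{t\to0}\|G[v^q](t)\|_1=0.\tag{4}$$
This is the meaning of $v=u_\mu$. By (3) and (4), whenever these solutions exist,
$$u_\mu\le u_{\mu'}\iff\mu\le\mu',\qquad u_{\mu+\mu'}\le u_\mu+u_{\mu'},\qquad \mu_n\uparrow\mu\implies u_{\mu_n}\uparrow u_\mu.\tag{5}$$

## 3. The variational estimate

If $0\le h\le f$, then $Sf\ge Sh\ge Ph-G[(Ph)^q]$. This trivial bound has a converse.

**Proposition 3.** *There is $c=c(q)\in(0,1]$ with the following property. For every bounded $f\ge0$ and every point $(x,T)$ with $T>0$, there is $h$ with $0\le h\le f$ and*
$$S_Tf(x)\le P_Th(x)-c\,G[(Ph)^q](x,T).$$

Take $x=0$ and put $\rho_s=\Gamma_{T-s}$. In this section $\iint$ is taken over $\mathbb R^N\times(0,T)$, so that $G[F](0,T)=\iint\rho F$. Subscripts $r,s$ denote time slices, and constants depend only on $q$.

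**Lemma 4.** *Let $g\ge0$ be bounded on $\mathbb R^N\times(0,T)$, and put $\eta_0=\rho_0^{-1}\int_0^TP_r(\rho_rg_r)\,dr$. Then*
$$S_Tf(0)\le\int\rho_0f\,(1-\eta_0)_++C_0\iint\rho g^p .$$

*Proof.* The right side is continuous in $g\in L^p(\rho)$, so we may assume $g\in C_c^\infty(\mathbb R^N\times(0,T))$.

For $0\le s<r<T$, define the Brownian bridge operator
$$\Pi_{s,r}k(y):=\frac{P_{r-s}(\rho_rk)(y)}{\rho_s(y)}=\mathbb E\,k\big(\lambda y+\sqrt{2\lambda(r-s)}\,Z\big),\qquad\lambda=\frac{T-r}{T-s}\le1.$$
Here $Z$ is a standard Gaussian vector, and the second formula follows by completing the square. Note that $\int\rho_s\Pi_{s,r}k=\int\rho_rk$.

Let $k\ge0$ and let $e$ be a unit vector. Gaussian integration by parts, Cauchy–Schwarz and Hölder give
$$|\partial_e\Pi_{s,r}k|^2=\frac{\lambda\,\big(\mathbb E[(e\cdot Z)k]\big)^2}{2(r-s)}\le\frac{\mathbb E[k]\;\mathbb E[(e\cdot Z)^2k]}{2(r-s)}\le\frac C{r-s}\,\Pi_{s,r}k\,\big(\Pi_{s,r}k^p\big)^{1/p}.\tag{6}$$

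Extend $\eta_0$ to positive times, and define $M$, by
$$\eta_s=\int_s^T\frac{r-s}r\,\Pi_{s,r}g_r\,dr,\qquad M_s=\int_s^T\big(\Pi_{s,r}g_r^p\big)^{1/p}\,\frac{dr}r .$$
The function $\eta$ is smooth and nonnegative, and it vanishes for $s$ near $T$. The factor $(r-s)/r$ equals $1$ at $s=0$ and cancels the singularity in (6). Indeed,
$$|\nabla\eta_s|\le C\int_s^T\Big(\frac{r-s}r\,\Pi_{s,r}g_r\Big)^{1/2}\Big(\frac1r\big(\Pi_{s,r}g_r^p\big)^{1/p}\Big)^{1/2}dr\le C(\eta_sM_s)^{1/2}.\tag{7}$$

Let
$$L\phi=\rho^{-1}(\partial_s+\Delta)(\rho\phi)=\partial_s\phi+\Delta\phi+2\nabla\log\rho\cdot\nabla\phi.$$
For fixed $r$ we have $L\Pi_{s,r}k=0$. Therefore $L\eta=-\int_s^T\Pi_{s,r}g_r\,dr/r$, and so $|L\eta|\le M$.

By Minkowski's inequality, $\|M_s\|_{L^p(\rho_s)}\le\int_s^T\|g_r\|_{L^p(\rho_r)}\,dr/r$. Hardy's inequality then gives
$$\iint\rho M^p\le p^p\iint\rho g^p.\tag{8}$$

Now take the test function $\phi=(1-\eta)_+^{2p}$. By (7) and the identity $2p-2=2p/q$,
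$$|L\phi|\le C(1-\eta)_+^{2p-2}\big(|L\eta|+|\nabla\eta|^2\big)\le C\phi^{1/q}M .$$
With $v_s=S_sf$, integration by parts and Young's inequality give
$$\frac d{ds}\int\rho v\phi=\int\rho\,(vL\phi-v^q\phi)\le C\int\rho M^p .$$
As $s\to T$, the integral $\int\rho v\phi$ tends to $S_Tf(0)$. As $s\to0$, it tends to $\int\rho_0f\phi_0\le\int\rho_0f(1-\eta_0)_+$. Integrate in $s$ and use (8). ∎

*Proof of Proposition 3.* Let $h$ maximize
$$J(h)=\int\rho_0h-c\iint\rho\,(P_sh)^q$$
over $\{0\le h\le f\}$. This set is weak-* sequentially compact in $L^\infty$, and $J$ is sequentially continuous on it by dominated convergence. So a maximizer exists.

Put $E=\iint\rho(P_sh)^q$ and $g=cq(P_sh)^{q-1}$, and let $\eta_0$ be as in Lemma 4. Since $\iint\rho g\,P_sk=\int\rho_0\eta_0k$, the first-order condition at $h$ reads
$$\int\rho_0(1-\eta_0)k\le\int\rho_0(1-\eta_0)h=P_Th(0)-cqE\qquad(0\le k\le f).$$
Choose $k=f1_{\{\eta_0<1\}}$. Since $\iint\rho g^p=(cq)^pE$, Lemma 4 yields
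$$S_Tf(0)\le P_Th(0)-\big(cq-C_0(cq)^p\big)E .$$
As $p,q>1$, the coefficient of $E$ in brackets is at least $c$ when $c$ is small. ∎

## 4. Proof of Theorem 1

Let $\mathcal V$ be the set of finite-mass solutions $v\le u$. It contains $0$. Put $w=\sup\mathcal V$. Comparison, compactness and Fatou's lemma give the following fact.

> $(*)$ If $s_n\to0$, $0\le k_n\le u(s_n)$ and $\sup_n\|k_n\|_1<\infty$, then a subsequence of $S_{t-s_n}k_n$ converges locally uniformly to an element of $\mathcal V$.

**Step 1: $w$ is a σ-moderate solution.** For $v,v'\in\mathcal V$, apply $(*)$ to $k_n=\max(v,v')(s_n)$. The limit dominates both, so $\mathcal V$ is directed upward. Hence some increasing sequence in $\mathcal V$ converges to $w$ on a countable dense set. Its limit is a solution, and by continuity it dominates every element of $\mathcal V$. So the limit is $w$, and $w$ is σ-moderate by (5).

It remains to prove $u\le w$.

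**Step 2: a lower bound for $w$.** Define $a\in(0,\tfrac12]$ by $(2a)^{q-1}=c$. We claim that
$$w\ge au+(1-a)v-2^{q-1}G[v^q]\qquad\text{for every }v\in\mathcal V.\tag{9}$$

Fix $(x,t)$ and $R>0$. Take $s_n\to0$ in $(0,t/2)$ and put $T_n=t-s_n$. Apply Proposition 3 at $(x,T_n)$ to $f_n=u(s_n)1_{B_R(x)}$, obtaining $0\le h_n\le f_n$. Write
$$A_n=P_{T_n}h_n(x),\qquad E_n=G[(Ph_n)^q](x,T_n).$$
By subadditivity and (2),
$$A_n-cE_n\ge S_{T_n}f_n(x)\ge\big(u(x,t)-\varepsilon_R\big)_+ .$$
Jensen's inequality gives $E_n\ge T_nA_n^q$, so $A_n$ is bounded. Since $h_n$ vanishes outside $B_R(x)$, the norms $\|h_n\|_1$ are bounded too. Thus $(*)$ applies to
$$k_n=ah_n+(1-a)v(s_n)\le u(s_n).$$

We have $S_rk_n\le aP_rh_n+v(s_n+r)$, and hence
$$(S_rk_n)^q\le ac\,(P_rh_n)^q+2^{q-1}v(s_n+r)^q .$$
Insert this into Duhamel's formula and use $P_{T_n}v(s_n)\ge v(t)$. We obtain
$$S_{T_n}k_n(x)\ge a(A_n-cE_n)+(1-a)v(x,t)-2^{q-1}G[v^q](x,t).$$
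By $(*)$, the left side has a subsequential limit that is at most $w(x,t)$. Letting $R\to\infty$ proves (9).

**Step 3: convexity.** Define $z$ by $w=au+(1-a)z$. Taking $v=0$ in (9) shows that $z\ge0$. By convexity,
$$(1-a)(\partial_t-\Delta)z=au^q-w^q\ge-(1-a)z^q,$$
so $z$ is a supersolution.

For $v\in\mathcal V$, inequality (9) gives $(v-z)_+\le2^qG[v^q]$. Hence $v\le z$ by (3) and (4). Taking the supremum over $v$ gives $w\le z$. Therefore $w\ge au+(1-a)w$, that is, $w\ge u$. ∎

## 5. Fine cutoffs and perfect measures

From now on $q\ge1+2/N$. Let $\mathcal E$ be the set of finite measures that belong to $X^*$. We use the following standard facts.

**(P1) Besov spaces** [T, RS]. The space $X=B^{2/q}_{p,p}$ is separable and reflexive, and $P_t$ is strongly continuous on it. Moreover
$$\|\eta\|_X\simeq\|\eta\|_p+\|\Delta P_t\eta\|_{L^p(Q_1)},\qquad\|\tau\|_{X^*}\simeq\|P_t\tau\|_{L^q(Q_1)},$$
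$$\|\eta\zeta\|_X\le C\big(\|\eta\|_X\|\zeta\|_\infty+\|\eta\|_\infty\|\zeta\|_X\big).$$

**(P2) Capacity** [AH, Chs. 2, 6, 7 and Prop. 4.4.4]. The capacity is outer, countably subadditive, and comparable to the capacity defined by $\|\cdot\|_X^p$. Elements of $X$ have quasicontinuous representatives, which we always use, and $\operatorname{cap}\{|\eta|>\lambda\}\le C\lambda^{-p}\|\eta\|_X^p$. Measures in $\mathcal E$ are diffuse and act on $X$ by integration. Every nonpolar Borel set carries a nonzero measure in $\mathcal E$.

**(P3) Fine topology** [AH, §§6.4–6.5].

- If $x\in A$ and $A^c$ is thin at $x$, then $x\in O\subset A$ for some $O$.
- Up to polar sets, finely open sets are Borel, and the sets $\{\eta>\lambda\}$ with $\eta\in X$ are finely open.
- Any union of finely open sets equals a countable subunion up to a polar set (the quasi-Lindelöf property).

**(P4) Truncation.** For open $W$ of finite capacity there is $\theta\in X$ with
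$$1_W\le\theta\le1,\qquad \|\theta\|_X^p+\operatorname{cap}\{\theta>0\}\le C\operatorname{cap}W.$$
Indeed, $X$ is the trace space of the Bessel potential space of order $2/q+1/p$ on $\mathbb R^{N+1}$ [AH, §4.4]. So there is a potential of a nonnegative density $g$, with $\|g\|_p^p\le C\operatorname{cap}W$, that is at least $1$ on $W$. Compose it with a smooth nondecreasing function equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Then apply the smooth truncation theorem [AH, Thm. 3.3.3] and (P2).

**(P5) Finite measures** [BP1, BP2]. For a finite measure $\mu$, the solution $u_\mu$ exists if and only if $\mu$ is diffuse. Every finite diffuse measure is the limit of an increasing sequence in $\mathcal E$.

Write $\eta\prec O$ if $\eta\in X$, $0\le\eta\le1$, and $\eta$ vanishes outside a compact subset of $O$.

**Lemma 5.** *If $x\in O$, there is $\eta\prec O$ equal to $1$ on a finely open neighbourhood of $x$. Consequently there are $\eta_j\prec O$ that increase to $1_O$ outside a polar set.*

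*Proof.* Take $x=0$. If $\beta>0$, put $n_k=k$ and $b=2^\beta$. If $\beta=0$, put $n_k=2^k$ and $b=2$. Let $D_k=B_{2^{-n_k}}(0)$. In both cases a set $E$ is thin at $0$ exactly when
$$\sum_kb^k\operatorname{cap}(E\cap D_k)^{q-1}<\infty .$$

Fix $\chi\in C_c^\infty(B_1)$ with $1_{B_{1/2}}\le\chi\le1$. Let $\chi_k$ be the average of the functions $\chi(2^j\cdot)$ over $n_k\le j<n_{k+1}$. Then $\chi_k\in C_c^\infty(D_k)$, $\chi_k=1$ on $D_{k+1}$, and
$$\|\chi_k\|_X\le Cb^{-k/q}.$$
For $\beta>0$ this bound is scaling. For $\beta=0$, put $\omega(t)=t^{1/p}\|\Delta P_t\chi\|_p\le C\min(t^{1/p},t^{-1/q})$. Since $\sum_{j\in\mathbb Z}\omega(4^jt)$ is bounded and $\int_0^\infty\omega\,dt/t<\infty$, scaling gives
$$\int_0^1\|\Delta P_t\chi_k\|_p^p\,dt\le2^{-kp}\int_0^\infty\Big(\sum_{n_k\le j<n_{k+1}}\omega(4^jt)\Big)^p\frac{dt}t\le C2^{-k(p-1)}.$$

Choose open sets $W_k\supset D_k\setminus O$ whose capacities $c_k$ satisfy $\sum b^kc_k^{q-1}<\infty$. Let $\theta_k$ be given by (P4), and put
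$$\eta=\chi_0-\sum_{k\ge0}(\chi_k-\chi_{k+1})\theta_k .$$
The series converges in $X$ by (P1). Away from $0$, the function $\eta$ is the locally finite sum $\sum(\chi_k-\chi_{k+1})(1-\theta_k)$. It therefore vanishes near every point outside $O$, and $\eta\prec O$.

Also $\eta=1$ on $D_1\setminus F$, where $F=\bigcup_k\big(\{\theta_k>0\}\setminus D_{k+2}\big)$. The set $F$ does not contain $0$. It is thin at $0$ because
$$\sum_kb^k\operatorname{cap}(F\cap D_{k+1})^{q-1}\le C\sum_kb^k\Big(\sum_{i\ge k}c_i\Big)^{q-1}\le C\sum_k\sum_{i\ge k}b^{(k+i)/2}c_i^{q-1}<\infty .$$
By (P3), this proves the first assertion.

By the quasi-Lindelöf property, countably many such functions $\zeta_i\prec O$ have level sets $\{\zeta_i=1\}$ covering $O$ up to a polar set. Take $\eta_j=1-\prod_{i\le j}(1-\zeta_i)$. ∎

Let $\mathcal M$ be the set of limits of increasing sequences of finite diffuse measures. For any diffuse measure $m$, put $m^*(E)=\inf_{O\supset E}m(O)$.

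**Lemma 6.** *If $m$ is diffuse, then $m^*$ is a perfect measure and $m^*(O)=m(O)$ for all $O$. Every perfect measure is $m^*$ for some $m\in\mathcal M$.*

*Proof.* Clearly $m^*$ is monotone, countably subadditive, and equal to $m$ on finely open sets. If $m^*(E)<\infty$, then $E\subset O$ with $m(O)<\infty$. Euclidean outer regularity of the finite measure $m|_O$ then gives $m^*(E)=m(E)$. Thus, for disjoint $E_j$, the numbers $m^*(\bigcup E_j)$ and $\sum m^*(E_j)$ are either both infinite or both equal to $m(\bigcup E_j)$. So $m^*$ is a measure. It is perfect because $O\setminus A$ is finely open when $A$ is polar.

Now let $\nu$ be perfect and put $K=\{\tau\in\mathcal E:\tau\le\nu\}$. We claim that
$$\nu(O)=\sup_{\tau\in K}\tau(O).\tag{10}$$
Let $Y$ be the union of the finely open sets of finite $\nu$-measure. By outer regularity, every point outside $Y$ has infinite measure.

- If $O\setminus Y$ is not polar, it carries a nonzero $\tau\in\mathcal E$. All multiples of $\tau$ lie in $K$, so both sides of (10) are infinite.
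- Otherwise, by (P3), there is an increasing sequence $O_j\subset O$ with $\nu(O_j)<\infty$ and $O\setminus\bigcup O_j$ polar. Since $\nu$ is perfect, $\nu(O_j)\to\nu(O)$ and each $\nu|_{O_j}$ is diffuse. Then (P5) gives (10).

Choose a sequence $(\tau_j)$ dense in $K$ for the norm of $X^*$. Let $m=\lim_n(\tau_1\vee\dots\vee\tau_n)$, so that $m\in\mathcal M$ and $m\le\nu$. For $\tau\in K$ and $\eta\prec O$,
$$\int\eta\,d\tau\le\sup_j\int\eta\,d\tau_j\le m(O).$$
Lemma 5 and (10) give $m(O)=\nu(O)$. Hence $m^*=\nu$. ∎

## 6. Proof of Theorem 2

For $m\in\mathcal M$, take finite diffuse measures $\mu_n\uparrow m$ and put $u_m=\lim u_{\mu_n}$. If $\tau\le m$ is finite, then $\tau\wedge\mu_n\uparrow\tau$. So (5) and (P5) give
$$u_m=\sup\{u_\tau:\tau\in\mathcal E,\ \tau\le m\},\tag{11}$$
and $u_m$ does not depend on the sequence. By Theorem 1 and (P5), **every solution is $u_m$ for some $m\in\mathcal M$.**

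**Lemma 7.** *Let $u=u_m$ and $\eta\in X\cap L^\infty$. Then*
$$\lim_{t\to0}\int u(t)\,\eta_+^{2p}\,dx=\int\eta_+^{2p}\,dm .$$
*This number is finite if and only if $\iint_{Q_1}u^q(P_t\eta)_+^{2p}<\infty$.*

*Proof.* Assume $|\eta|\le1$ and put $\phi(t)=(P_t\eta)_+^{2p}$. For any solution $v$, (2) and Hölder's inequality give
$$\int v(t)|P_t\eta-\eta|^{2p}\le Ct^{1-p}\|P_t\eta-\eta\|_p^p\le C\int_0^t\|\Delta P_s\eta\|_p^p\,ds\to0 .$$
By Minkowski's inequality, $\int v(t)\eta_+^{2p}$ and $\int v(t)\phi(t)$ therefore have the same limit as $t\to0$, if either has one.

For $v_n=u_{\mu_n}$ this limit is $\int\eta_+^{2p}d\mu_n$. By (4), it suffices to check that $\int P_t(\eta_+^{2p})\,d\mu_n\to\int\eta_+^{2p}d\mu_n$. Approximate $\mu_n$ in total variation by elements of $\mathcal E$. Approximate $\eta_+^{2p}$ uniformly by polynomials in $\eta$ without constant term, which lie in $X$. The claim then reduces to the strong continuity of $P_t$ on $X$.

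Next,
$$|(\partial_t+\Delta)\phi|\le\phi^{1/q}\Psi,\qquad\Psi=C\big(|\Delta P_t\eta|+|\nabla P_t\eta|^2\big).$$
We have $\Psi\in L^p(Q_1)$, by (P1) and the Gagliardo–Nirenberg inequality $\|\nabla k\|_{2p}^2\le C\|k\|_\infty\|\Delta k\|_p$. Testing the equation for $v_n$ against $\phi$ gives, for $0<t\le1$,
$$\int\eta_+^{2p}d\mu_n=\int v_n(t)\phi(t)+\int_0^t\!\!\int\big(v_n^q\phi-v_n(\partial_s+\Delta)\phi\big).\tag{12}$$
Take $t=1$. By (2) and Young's inequality, there is $C$ independent of $n$ such that
$$\tfrac12\iint_{Q_1}v_n^q\phi-C\le\int\eta_+^{2p}d\mu_n\le\tfrac32\iint_{Q_1}v_n^q\phi+C .$$
Monotone convergence shows that $\int\eta_+^{2p}dm$ and $\iint_{Q_1}u^q\phi$ are finite together.

If they are finite, let $n\to\infty$ and then $t\to0$ in (12), using dominated convergence. If they are infinite, use $\liminf_{t\to0}\int u(t)\eta_+^{2p}\ge\int\eta_+^{2p}d\mu_n\to\infty$. ∎

**Lemma 8.** *For $m,m'\in\mathcal M$, we have $u_m\le u_{m'}$ if and only if $m(O)\le m'(O)$ for every $O$.*

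*Proof.* Necessity follows from Lemmas 7 and 5.

For sufficiency, let $K=\{\tau'\in\mathcal E:\tau'\le m'\}$, which is convex. Fix $\tau\in\mathcal E$ with $\tau\le m$. For every $\eta\in X$,
$$\int\eta\,d\tau\le\int_0^\infty m\{\eta>\lambda\}\,d\lambda\le\int_0^\infty m'\{\eta>\lambda\}\,d\lambda=\sup_{\tau'\in K}\int\eta\,d\tau' .$$
The second inequality uses (P3). The equality uses (P5) and the fact that $K$ is stable under restriction to $\{\eta>0\}$.

By Hahn–Banach and reflexivity, there are $\tau_j\in K$ with $\tau_j\to\tau$ in $X^*$. By (P1), $P\tau_j\to P\tau$ pointwise and in $L^q(Q_1)$. So we may pass to the limit in
$$u_{m'}\ge u_{\tau_j}\ge P\tau_j-G[(P\tau_j)^q].$$
Since $u_\tau\le P\tau$, we obtain
$$\|(u_\tau-u_{m'})_+(t)\|_1\le\int_0^t\|P_s\tau\|_q^q\,ds\to0\qquad(t\to0).$$
Thus $u_\tau\le u_{m'}$ by (3), and (11) finishes the proof. ∎

*Proof of Theorem 2.* Let $u=u_m$ be any solution.

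**The trace of $u_m$ is $m^*$.** Let $O$ be bounded and $x\in O$. Lemma 5 provides $O'\ni x$ and $\eta\in X$ with $1_{O'}\le\eta\le1_O$. By Lemma 7,
$$m(O)<\infty\implies I(O')<\infty,\qquad I(O)<\infty\implies m(O')<\infty .$$
Hence $\mathcal R$ is the union of the finely open sets of finite $m$-measure.

By Lemma 7, the measure $\mu=m|_{\mathcal R}$ satisfies (1). For uniqueness, cover $\mathcal R$ up to a polar set by countably many bounded sets $O$ with $I(O)+m(O)<\infty$. By Lemma 5, any diffuse measure satisfying (1) agrees with $m$ on the relatively open subsets of each such $O$. It therefore agrees with $m$ on all measurable subsets of $O$.

So the trace is well defined, and $\operatorname{tr}u_m=m^*$.

**Bijectivity and order.** Lemma 6 shows that the traces are exactly the perfect measures. Lemma 8 shows that $u\le u'$ if and only if $\operatorname{tr}u\le\operatorname{tr}u'$. In particular, the trace determines the solution.

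**The formula for $u$.** Put $\sigma(E)=0$ if $E\cap\mathcal S$ is polar, and $\sigma(E)=\infty$ otherwise. This is a diffuse measure. Let $U$ be the solution with trace $\sigma^*$.

By Lemmas 5 and 7, a solution $u_{m'}$ vanishes on $\mathcal R$ exactly when $m'(\mathcal R)=0$. In that case $m'\le\sigma$, so $u_{m'}\le U$. Since $\sigma^*(\mathcal R)=0$, the solution $U$ itself vanishes on $\mathcal R$. Thus $U_{\mathcal S}$ exists and equals $U$. By (5),
$$u\le u_{m|_{\mathcal R}}+u_{m|_{\mathcal S}}\le u_\mu+U_{\mathcal S}.$$

Finally, suppose that $u_{m'}\le u_\mu+U_{\mathcal S}$. If $O\subset\mathcal R$, Lemmas 5 and 7 give $m'(O)\le\mu(O)=m(O)$. For every other $O$ we have $m(O)=\infty$. So $u_{m'}\le u$ by Lemma 8. ∎

## 7. A remark on the linear representation theorem

The third ingredient of [GV] is Theorem B of the arXiv version. For $0\le V\le C/t$, put $\psi(t)=\int_t^1P_{s-t}V(s)\,ds$. That theorem asserts that if $u>0$ solves $\partial_tu-\Delta u+Vu=0$, then on $Q_1$ the function $ue^{-\psi}$ is the integral, against a measure, of a kernel with two-sided Gaussian bounds. This would force
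$$\inf_{0<t<1}\int ue^{-\psi}dx>0,$$
which can fail.

Let $\varphi>0$ be smooth, nonconstant, and equal to $1$ outside a ball. Put
$$F(\xi)=\lambda+\frac{\Delta\varphi-\frac12\xi\cdot\nabla\varphi}{\varphi},$$
with $\lambda$ so large that $F\ge0$. Then $u=t^{-\lambda}\Gamma_t(x)\varphi(x/\sqrt t)$ solves the linear equation with $V=F(x/\sqrt t)/t$.

Integration by parts gives $\int F\,\Gamma_1=\lambda+\delta$, where $\delta=\int|\nabla\log\varphi|^2\,\Gamma_1>0$. Since $F$ is Lipschitz,
$$\big|s\,(P_{s-t}V(s))(x)-\lambda-\delta\big|\le C\,\frac{|x|+\sqrt t}{\sqrt s}.$$
Hence $\psi\ge(\lambda+\delta)\log(1/t)-C(1+|x|/\sqrt t)$, and so $\int ue^{-\psi}dx\le Ct^\delta\to0$.

The proofs above show that the classification holds independently of this auxiliary statement.

## References

- **[AH]** D. R. Adams and L. I. Hedberg, *Function Spaces and Potential Theory*, Springer, 1996.
- **[BP1]** P. Baras and M. Pierre, Singularités éliminables pour des équations semi-linéaires, *Ann. Inst. Fourier* 34 (1984), 185–206.
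- **[BP2]** P. Baras and M. Pierre, Problèmes paraboliques semi-linéaires avec données mesures, *Applicable Anal.* 18 (1984), 111–149.
- **[D]** E. B. Dynkin, *Superdiffusions and Positive Solutions of Nonlinear Partial Differential Equations*, AMS, 2004.
- **[DK]** E. B. Dynkin and S. E. Kuznetsov, Fine topology and fine trace on the boundary associated with a class of semilinear differential equations, *Comm. Pure Appl. Math.* 51 (1998), 897–936.
- **[FP]** D. Feyel and A. de La Pradelle, Topologies fines et compactifications associées à certains espaces de Dirichlet, *Ann. Inst. Fourier* 27 (1977), 121–146.
- **[GV]** K. T. Gkikas and L. Véron, Classification of positive solutions of heat equation with supercritical absorption, arXiv:1308.1361 (2013).
- **[M]** M. Marcus, Complete classification of the positive solutions of $-\Delta u+u^q=0$, *J. Anal. Math.* 117 (2012), 187–220.
- **[MV1]** M. Marcus and L. Véron, The boundary trace of positive solutions of semilinear elliptic equations: the subcritical case, *Arch. Rational Mech. Anal.* 144 (1998), 201–231.
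- **[MV2]** M. Marcus and L. Véron, Initial trace of positive solutions of some nonlinear parabolic equations, *Comm. Partial Differential Equations* 24 (1999), 1445–1499.
- **[MV3]** M. Marcus and L. Véron, The precise boundary trace of positive solutions of the equation $\Delta u=u^q$ in the supercritical case, *Contemp. Math.* 446 (2007); arXiv:math/0610102.
- **[MV4]** M. Marcus and L. Véron, Capacitary estimates of solutions of semilinear parabolic equations, *Calc. Var. Partial Differential Equations* 48 (2013); arXiv:1009.4848.
- **[Ms]** B. Mselati, Classification and probabilistic representation of the positive solutions of a semilinear elliptic equation, *Mem. Amer. Math. Soc.* 168 (2004), no. 798.
- **[RS]** T. Runst and W. Sickel, *Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations*, de Gruyter, 1996.
- **[T]** H. Triebel, *Theory of Function Spaces*, Birkhäuser, 1983.
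- **[V]** L. Véron, Initial trace of positive solutions of some diffusion equations with absorption, HAL preprint hal-03790905.
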